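\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The weak and the strong Diederich--Forn\ae ss index]
{A note on the weak and the strong Diederich--Forn\ae ss index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\Subset\C^n$ be a pseudoconvex domain with $C^2$ boundary and boundary distance $\delta$. Suppose that some negative plurisubharmonic function on $\Omega$ is $\cO(\delta^\alpha)$. Then for each $0<\eta<\alpha$ there is a defining function $r$, as smooth as the boundary, such that $-(-r)^\eta$ is strictly plurisubharmonic. Hence the weak and the strong Diederich--Forn\ae ss index agree, which answers a question of Harrington. Both equal the hyperconvexity index and the optimal H\"older exponent of the pluricomplex Green function. A parallel result holds for the Steinness index.
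\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\Subset\C^n$ be a pseudoconvex domain whose boundary, $b\Omega$, is of class $C^k$, $2\le k\le\infty$, and let $\delta$ be the distance to $b\Omega$. Three numbers are in use to measure how fast a negative plurisubharmonic function on $\Omega$ can tend to zero at the boundary:
\begin{itemize}
\item the \emph{strong Diederich--Forn\ae ss index} $DF_s(\Omega)$, the supremum of all $\eta\in(0,1)$ such that $-(-r)^\eta$ is plurisubharmonic on $\Omega$ for some $C^2$ defining function $r$;
\item the \emph{weak Diederich--Forn\ae ss index} $DF_w(\Omega)$, the supremum of all $\eta\in(0,1)$ such that $-C\delta^\eta\le u\le-\delta^\eta$ for some plurisubharmonic $u$ and some constant $C$;
\item the \emph{hyperconvexity index} $\alpha(\Omega)$, the supremum of all $\alpha$ such that $-C\delta^\alpha\le u<0$ for some continuous plurisubharmonic $u$ and some constant $C$.
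\end{itemize}
The first belongs to the differential geometry of $b\Omega$. The other two belong to pluripotential theory, and they enter estimates for the Bergman projection and kernel, see \cite{BC,Chen}. Harrington \cite{H1} asked whether $DF_w(\Omega)=DF_s(\Omega)$ for all bounded pseudoconvex domains with $C^2$ boundary.

We shall show that all three numbers coincide. Our main result produces a good defining function out of a plurisubharmonic function which need not even be continuous, and it does so on either side of the boundary.

\begin{theorem}\label{T:main}
Let $\Omega\Subset\C^n$ be a pseudoconvex domain with $C^k$ boundary, $2\le k\le\infty$. Let $V$ be a neighborhood of $b\Omega$, and let $C_0>0$.
\begin{enumerate}
\item[(i)] Suppose that $u$ is plurisubharmonic and negative on $V\cap\Omega$, and that $u\ge-C_0\delta^\alpha$ for some $\alpha\in(0,1]$. Then for each $\eta\in(0,\alpha)$ there is a $C^k$ defining function $r$ such that $-(-r)^\eta$ is strictly plurisubharmonic on $\Omega$.
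\item[(ii)] Suppose that $u$ is plurisubharmonic on $V\setminus\overline\Omega$ and tends to $0$ at $b\Omega$, and that $u\ge C_0\delta^\alpha$ for some $\alpha\ge1$. Then for each $\eta>\alpha$ there are a $C^k$ defining function $r$ and a neighborhood $V'$ of $b\Omega$ such that $r^\eta$ is strictly plurisubharmonic on $V'\setminus\overline\Omega$.
\end{enumerate}
In \emph{(i)} it suffices that the lower bound for $u$ holds on a sequence of level sets $\Omega\cap\{\delta=t\}$ with $t\to0$.
\end{theorem}

To state the consequences, we write $g_\Omega(\cdot,z_0)$ for the pluricomplex Green function with pole $z_0\in\Omega$, set equal to $0$ on $b\Omega$. The \emph{Steinness index} \cite{Yum} is the infimum of all $\eta>1$ for which the conclusion of (ii) holds, with $\inf\emptyset=\infty$.

\begin{corollary}\label{C:indices}
Let $\Omega\Subset\C^n$ be a pseudoconvex domain with $C^k$ boundary, $2\le k\le\infty$. Then
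\begin{enumerate}
\item[(i)] $DF_s(\Omega)=DF_w(\Omega)=\alpha(\Omega)$;
\item[(ii)] for every $z_0\in\Omega$,
\[
DF_s(\Omega)=\lim_{t\to0^+}\frac{\log\sup\{|g_\Omega(z,z_0)|:z\in\Omega,\ \delta(z)=t\}}{\log t},
\]
and this number is the supremum of the H\"older exponents of $g_\Omega(\cdot,z_0)$ on $\overline\Omega\setminus\mathbb B$, for any ball $\mathbb B\Subset\Omega$ centered at $z_0$;
\item[(iii)] the Steinness index of $\Omega$ is the infimum of all $\alpha\ge1$ for which a function $u$ as in part \emph{(ii)} of Theorem \ref{T:main} exists.
\end{enumerate}
\end{corollary}

Diederich and Forn\ae ss proved that $DF_s(\Omega)$ is positive \cite{DF1} and that it can be arbitrarily small \cite{DF2}. Forn\ae ss and Herbig \cite{FH1,FH2} showed that $DF_s(\Omega)$ and the Steinness index equal $1$ when a smooth defining function is plurisubharmonic on $b\Omega$. Later, both indices were expressed by differential inequalities on the boundary \cite{Liu,Yum,AY,H2}. In those papers the inequalities are derived from a defining function which is already given. The closest predecessor of Corollary \ref{C:indices} is \cite{H1}. There it is shown that $DF_w(\Omega)$ can be computed with Lipschitz functions $r$, and $DF_s(\Omega)$ with $C^k$ functions $r$; the gap between Lipschitz and $C^2$ is the question quoted above. The index $\alpha(\Omega)$ was introduced by Chen \cite{Chen}, who noted that it is at least the weak index. As far as we know, both equalities in (i) are new even for $C^\infty$ domains in $\C^2$.

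Results on the strong index now apply under potential theoretic hypotheses. For instance, Liu and Straube \cite{LS} proved that the $\bar\partial$-Neumann operator of a $C^\infty$ pseudoconvex domain $\Omega\Subset\C^2$ satisfies Sobolev estimates of all orders, provided that $-(-r)^\eta$ can be made plurisubharmonic with smooth $r$ for all $\eta<1$. By Theorem \ref{T:main}, it is enough to have one Lipschitz function on $\overline\Omega$ which vanishes on $b\Omega$ and is negative and plurisubharmonic inside. Similarly, the sets $\{r<t\}$ from part (ii) form a strong Stein neighborhood basis in the sense of \cite{Sah}.

\medskip

In Section \ref{S:obstruction} we isolate the inequality which a multiplier of the distance function has to satisfy, and we explain how the modification of defining functions in \cite{FH1} is used to solve it. Section \ref{S:proof} contains the proof of Theorem \ref{T:main}, and Section \ref{S:corollary} that of Corollary \ref{C:indices}.

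\section{The obstruction}\label{S:obstruction}

We denote the hermitian product of $\C^n$ by $\langle\cdot,\cdot\rangle$. For a function $f$ and vectors $\xi,\xi'$ we write
\[
\xi f=\sum_j\frac{\partial f}{\partial z_j}\xi_j,\qquad
H_f(\xi,\xi')=\sum_{j,l}\frac{\partial^2f}{\partial z_j\partial\bar z_l}\xi_j\overline{\xi'_l}.
\]
The two sides of the boundary are treated together: $s=-1$ refers to the inside, that is, to part (i) of Theorem \ref{T:main}, and $s=1$ to the outside.

\subsection{Taylor analysis of the distance function}
Let $\rho$ be the signed distance to $b\Omega$, negative on $\Omega$. It is of class $C^k$ near the closure of a tubular neighborhood $U$ of $b\Omega$, see \cite{KP}. Let $\pi:U\to b\Omega$ be the nearest point projection. The real gradient of $\rho$ is the unit vector $\nu=2(\partial\rho/\partial\bar z_j)_j$. Thus $\xi\rho=\frac12\langle\xi,\nu\rangle$, and $N=2\nu$ satisfies $N\rho=1$. For $z\in U$ and $p=\pi(z)$ one has $\nu(z)=\nu(p)$, and the real Hessian obeys Weinstock's formula (\cite{Wei}, see also \cite{H1})
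\begin{equation}\label{E:Weinstock}
\nabla^2\rho(z)=\big(I+\rho(z)\nabla^2\rho(p)\big)^{-1}\nabla^2\rho(p).
\end{equation}

For $p\in b\Omega$ and $\xi\in\C^n$, let $\xi^T=\xi-(\xi\rho)(p)N(p)$ be the complex tangential part of $\xi$, and set
\begin{align*}
\cL(p,\xi)&=H_\rho(\xi^T,\xi^T)(p),&
A(p,\xi)&=-\tfrac14\big(|\nabla^2\rho(p)\xi|^2+|\nabla^2\rho(p)(i\xi)|^2\big),\\
\omega(p,\xi)&=H_\rho(\xi,N)(p),&
\Gamma(p,\xi)&=A(p,\xi)+|\omega(p,\xi)|^2 .
\end{align*}
These functions are continuous, and $\cL\ge0$ by pseudoconvexity. Since $4H_\rho(\xi,\xi)$ is the sum of the second derivatives of $\rho$ in the real directions $\xi$ and $i\xi$, \eqref{E:Weinstock} gives
\[
H_\rho(\xi,\xi)(z)=H_\rho(\xi,\xi)(p)+\rho(z)A(p,\xi)+\cO(\rho(z)^2|\xi|^2).
\]
So $A$ is the normal derivative of the complex Hessian, which is the obstruction found in \cite{FH1}. Expanding $H_\rho(\xi^T,\xi^T)$, we arrive at
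\begin{equation}\label{E:basic}
H_\rho(\xi,\xi)(z)=\cL+\rho(z)A+2\re\big(\bar\omega\,\xi\rho(z)\big)
+\cO\big(\rho(z)^2|\xi|^2+|\xi\rho(z)|^2\big),
\end{equation}
where $\cL,A,\omega$ are evaluated at $(\pi(z),\xi)$.

The weakly pseudoconvex directions form the compact set
\[
\cN=\{(p,L)\in b\Omega\times\C^n:\ |L|=1,\ L\rho(p)=0,\ H_\rho(L,L)(p)=0\}.
\]
If $(p,L)\in\cN$, then $H_\rho(L,v^T)(p)=0$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{E:null}
H_\rho(L,v)(p)=\tfrac12\,\omega(p,L)\,\overline{\langle v,\nu(p)\rangle}\qquad\text{for all }v\in\C^n.
\end{equation}

\subsection{The inequality for the multiplier}
For $c>0$ and a smooth real function $w$ near $b\Omega$, define a function on $\cN$ by
\[
Q_c(w)=H_w(L,L)+s\Gamma-c\,|Lw+s\omega|^2 .
\]
We shall twice complete a square. If $\beta,\gamma>0$ and $s(\beta-\gamma)>0$, then for $X,b\in\C$
\begin{equation}\label{E:square}
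s\big(\beta|X+sb|^2-\gamma|b|^2\big)
=|\beta-\gamma|\,\Big|b+\frac{\beta X}{|\beta-\gamma|}\Big|^2-\frac{\beta\gamma}{|\beta-\gamma|}|X|^2 .
\end{equation}
The next lemma is essentially known, see \cite{Liu,Yum,H1,H2}. We include its short proof.

\begin{lemma}\label{L:sufficient}
Let $\eta>0$ satisfy $s(\eta-1)>0$, and put $c=\eta/|\eta-1|$. If $Q_c(w)>0$ on $\cN$ and $r=\rho e^{sw}$, then $g=s|r|^\eta$ is strictly plurisubharmonic on $\{0<s\rho<t\}$ for some $t>0$.
\end{lemma}

\begin{proof}
Let $z\in U$, $s\rho(z)>0$ and $|\xi|=1$. Put $b=\xi\rho/\rho-\omega$ and $X=\xi w+s\omega$. Differentiating $g=s\exp\big(\eta(\log|\rho|+sw)\big)$ and inserting \eqref{E:basic}, we get
\begin{equation}\label{E:Hg}
\frac{H_g(\xi,\xi)}{\eta|g|}=\frac{\cL}{\delta}+H_w(\xi,\xi)+s\Gamma+s\big(\eta|X+sb|^2-|b|^2\big)+\cO\big(\delta(1+|b|^2)\big).
\end{equation}
Suppose that this is nonpositive along a sequence $(z_j,\xi_j)\to(p,L)$ with $p\in b\Omega$. The coefficient of $|b|^2$ tends to $|\eta-1|>0$, so $b$ and $\cL/\delta$ stay bounded. Thus $\xi_j\rho(z_j)\to0$ and $\cL\to0$, which means that $(p,L)\in\cN$. Now \eqref{E:Hg} and \eqref{E:square}, with $\beta=\eta$ and $\gamma=1$, give $Q_c(w)(p,L)\le0$. This is a contradiction.
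\end{proof}

\subsection{Example \& idea of the construction}
We have to obtain $w$ from $u$. Consider the inside. One would like to solve $u=-(\delta e^{-w})^\alpha$ for $w$ and pass to the boundary, but this fails already in the half plane $\{x=\re\zeta>0\}$. There $u=-x|\zeta|^{\alpha-1}$, $0<\alpha<1$, is subharmonic and $u\ge-x^\alpha$. The quotient $-u/x^\alpha$ equals $1$ on the normal through the origin and tends to $0$ at all other boundary points.

Instead, we let $w(p)$ be the maximum of
\[
-\tfrac1\beta\log\big(\epsilon-u(p+v)\big)+\Phi(p,v)
\]
over a cone of displacements $v$. Here $\eta<\beta<\alpha$, and $e^\Phi$ is a substitute for $\delta(p+v)$. The number $\epsilon$ keeps the maximum away from $v=0$, and the lower bound on $u$ makes it occur at small $v$. At an interior maximum, the plurisubharmonicity of $u$ turns a lower bound for the complex Hessian of $\Phi$ into one for $w$. Such envelopes are a standard device in the theory of viscosity solutions, see \cite{CIL}.

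The Hessian of $\Phi$ contains terms $\cL/|v|$, taken at displaced points, with coefficients of either sign. For a $C^2$ boundary we have no bound for them. This is where we use the idea of Forn\ae ss and Herbig \cite{FH1}. They remove their obstruction by a factor $e^{\mp C\sigma}$, $\sigma=|H_\rho(N,L)|^2$. The function $\sigma$ and its first derivatives vanish at the weakly pseudoconvex points, so $C$ may be taken as large as one wishes, while the Hessian of $\sigma$ is positive wherever the obstruction is present. We shall put a factor $e^{C\sigma}$ into $e^\Phi$, where now $\sigma$ is a second difference of $\rho$. Its value and its relevant first derivatives are negligible, and its Hessian is, up to a negligible error, the sum of the offending terms.

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We may assume that $C_0=1$, so the lower bound reads $u\ge s\delta^\alpha$. If $s=1$, we extend $u$ by $0$ to $V\cap\overline\Omega$. The extension is nonnegative and upper semicontinuous, hence plurisubharmonic on $V$.

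One of our constants comes from the following form of Harnack's inequality.

\begin{lemma}\label{L:Harnack}
For $d>0$ and $m\ge2$ there is $c_0(d,m)>0$ with the following property. Let $I\subset\mathbb R^m$ be a curve of length at most $4t$, and let $h\ge0$ be superharmonic on the $dt$-neighborhood of $I$. If $h\ge1$ on the ball of radius $dt$ about one endpoint, then $h\ge c_0(d,m)$ at the other endpoint.
\end{lemma}

\begin{proof}
Let $x,x'\in I$ with $|x-x'|\le dt/4$. If $y\in\mathbb B(x',dt/4)$, then $\mathbb B(x,dt/4)\subset\mathbb B(y,3dt/4)\Subset\mathbb B(x',dt)$. By the mean value inequality, $h(y)\ge3^{-m}\inf_{\mathbb B(x,dt/4)}h$. Repeat this at most $16/d+1$ times.
\end{proof}

Put $c=\eta/|\eta-1|$ and fix $\beta$ strictly between $\eta$ and $\alpha$. Then $\beta/|\beta-1|>c$. Fix $\gamma\in(\frac12,2)$ with $s(1-\gamma)>0$, so close to $1$ that
\[
c_2:=\frac{\beta\gamma}{|\beta-\gamma|}>c .
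\]
Note that $s(\beta-\gamma)>0$. Next we fix an angle $\theta$. If $s=1$, take any $\theta\in(\frac\pi2,\frac\pi{2\gamma})$. If $s=-1$, put $d_0=\frac14\cos\frac{\pi}{2\gamma}$ and take $\theta\in(\frac\pi{4\gamma},\frac\pi{2\gamma})$ so large that
\begin{equation}\label{E:theta}
c_0(d_0,2n)\,e^{-4\beta}(\cos\gamma\theta)^{-\beta/\gamma}>1 .
\end{equation}
The remaining parameters will be chosen in the order $C,\kappa,t_1,\epsilon,t_2,t_3$.

\subsection{The modified distance}
For $p$ near $b\Omega$ and small $v\in\C^n$, put $\zeta=\langle v,\nu(p)\rangle$. Then
\begin{equation}\label{E:linear}
\rho(p+v)=\rho(p)+\re\zeta+\cO(|v|^2).
\end{equation}
We shall work with the cones
\[
K_p=\{v\ne0:\ |v|\le2|\zeta|,\ |\arg(s\zeta)|\le\theta\}
\]
and with the function
\[
G(\zeta)=|\zeta|\big(\cos(\gamma\arg(s\zeta))\big)^{1/\gamma},\qquad|\arg(s\zeta)|<\frac{\pi}{2\gamma}.
\]
Since $\zeta$ may be only $C^1$ in $p$, we replace it by a difference expression. Let
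\[
x_j=\rho(p+i^jv)-\rho(p),\qquad
\tilde\zeta=\frac12\sum_{j=0}^3i^{-j}x_j,\qquad
\sigma=\frac1{|v|}\sum_{j=0}^3x_j .
\]
By \eqref{E:linear}, $\tilde\zeta=\zeta+\cO(|v|^2)$ and $\sigma=\cO(|v|)$. For $C>0$ and $\kappa\in(0,1)$ define
\[
\Phi(p,v)=-s\log G(\tilde\zeta)-\kappa\frac{|v|^2}{|\tilde\zeta|^2}+C\sigma .
\]
This is a $C^2$ function near each $(p,v)$ with $p$ close to $b\Omega$, $v\in K_p$ and $|v|$ small. At these points
\begin{equation}\label{E:Phi}
\Phi(p,v)=-s\log G(\zeta)-\kappa\frac{|v|^2}{|\zeta|^2}+\cO(|v|)=-s\log|v|+\cO(1).
\end{equation}

\begin{lemma}\label{L:Phi}
There are $C,M>0$, depending only on $\Omega,\gamma,\theta$, such that for each $\kappa\in(0,1)$ the following holds for all sufficiently small $t_1>0$. Let $(p,L)\in\cN$, $v\in K_p$, $|v|\le t_1$ and $b\in\C$. Then there is $Y\in\C^n$ with $|Y|\le1+|b|$ such that $Z=(L,Y)\in\C^{2n}$ satisfies, at $(p,v)$,
\begin{equation}\label{E:PhiEst}
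\begin{split}
|Z\Phi+s(\omega+b)|&\le M\kappa(1+|b|),\\
H_\Phi(Z,Z)&\ge-s\Gamma+s\gamma|b|^2-M\kappa(1+|b|)^2 .
\end{split}
\end{equation}
Here $\omega$ and $\Gamma$ are evaluated at $(p,L)$.
\end{lemma}

\begin{proof}
Put $t=|v|$ and $B=1+|b|$. The symbols $\cO$ and $o$ refer to $t\to0$, and they are uniform in $p,L,v,b$ and $\kappa$. Let $f(\vartheta)=\gamma^{-1}\log\cos\gamma\vartheta$, so that $f''=-\gamma|1-if'|^2$. With $\vartheta=\arg(s\zeta)$, set
\[
y=\frac{b}{1-if'(\vartheta)},\qquad a=\omega+2y,\qquad
Y=\Big(\frac{a\zeta}2-\sum_{l,m}\frac{\partial^2\rho}{\partial z_l\partial z_m}(p)L_lv_m\Big)N(p).
\]
Then $|y|\le|b|$ and $|Y|=\cO(tB)$. We restrict all functions to the line $\lambda\mapsto(p+\lambda L,v+\lambda Y)$, and we write $\partial,\bar\partial$ for the derivatives in $\lambda,\bar\lambda$ at $\lambda=0$.

Let $q_j=p+i^jv$ and $\xi_j=L+i^jY$. Since $(p,L)\in\cN$, we have $\partial x_j=\xi_j\rho(q_j)$ and $\partial\bar\partial x_j=H_\rho(\xi_j,\xi_j)(q_j)$. Taylor's formula for the first derivatives of $\rho$, together with \eqref{E:null} and the choice of $Y$, yields
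\begin{equation}\label{E:dx}
\partial x_j=\tfrac12\big(i^ja\zeta+i^{-j}\omega\bar\zeta\big)+o(tB).
\end{equation}
The values of $A$ and $\omega$ at $(\pi(q_j),\xi_j)$ differ from those at $(p,L)$ by $o(B^2)$ and $o(B)$, respectively. Hence \eqref{E:basic} gives
\begin{equation}\label{E:ddx}
\partial\bar\partial x_j=\cL_j+Ax_j+\bar\omega\,\partial x_j+\omega\,\bar\partial x_j+o(tB^2),
\end{equation}
where $A=A(p,L)$ and $\cL_j=\cL(\pi(q_j),\xi_j)\ge0$. The quantity which we cannot estimate is
\[
E=\frac1t\sum_{j=0}^3\cL_j\ge0 .
\]

Multiplying \eqref{E:dx}, its conjugate and \eqref{E:ddx} by $i^{-j}/2$ and summing, we find
\begin{gather*}
\partial\tilde\zeta=a\zeta+o(tB),\qquad\bar\partial\tilde\zeta=\bar\omega\zeta+o(tB),\\
\partial\bar\partial\tilde\zeta=(\Gamma+a\bar\omega)\zeta+\cO(tE)+o(tB^2).
\end{gather*}
Thus $\ell=\log(s\tilde\zeta)$ satisfies
\[
\partial\re\ell=\omega+y+o(B),\quad\partial\im\ell=-iy+o(B),\quad
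\partial\bar\partial\ell=\Gamma+\cO(E)+o(B^2).
\]
Now $\Gamma$ is real, $\im\ell=\vartheta+\cO(t)$, and $\log G(\tilde\zeta)=\re\ell+f(\im\ell)$. As $f''(\vartheta)|y|^2=-\gamma|b|^2$, it follows that
\begin{align*}
\partial\log G(\tilde\zeta)&=\omega+b+o(B),\\
\partial\bar\partial\log G(\tilde\zeta)&=\Gamma-\gamma|b|^2+\cO(E)+o(B^2).
\end{align*}
For $P=|v|^2/|\tilde\zeta|^2=|v|^2e^{-2\re\ell}$ we get $\partial P=\cO(B)$ and $\partial\bar\partial P=\cO(B^2+E)$.

It remains to consider $\sigma$. The sum $\sum x_j$ is $\cO(t^2)$. By \eqref{E:dx} and \eqref{E:ddx}, $\partial\sum x_j=o(tB)$ and $\partial\bar\partial\sum x_j=tE+o(tB^2)$. Also $\partial|v|^{-1}=\cO(B/t)$ and $\partial\bar\partial|v|^{-1}=\cO(B^2/t)$. Therefore
\[
\partial\sigma=o(B),\qquad\partial\bar\partial\sigma=E+o(B^2).
\]
Altogether there is $M_0$, depending only on $\Omega,\gamma,\theta$, such that
\begin{align*}
|Z\Phi+s(\omega+b)|&\le M_0\kappa B+(1+C)\,o(B),\\
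H_\Phi(Z,Z)&\ge-s\Gamma+s\gamma|b|^2+(C-M_0)E-M_0\kappa B^2-(1+C)\,o(B^2).
\end{align*}
Take $C=M_0$, $M=M_0+1$, and then $t_1$ small.
\end{proof}

We fix $C$ and $M$ as in the lemma. The number $\kappa$ will be specified in \eqref{E:kappa}, in terms of $\Omega,\eta,\beta,\gamma,M$ only. We take $t_1$ so small that, in addition, $\{|\rho|\le2t_1\}\subset U\cap V$ and
\begin{equation}\label{E:inside}
\rho(p+v)\le\rho(p)-\tfrac14|v|\cos\theta\qquad\text{if }s=-1,\ v\in K_p,\ |v|\le t_1 .
\end{equation}
This is possible by \eqref{E:linear}.

\subsection{Location of the maxima}
Let $\epsilon=t_*^\alpha/2$, where $t_*$ is a small number such that $u\ge st_*^\alpha$ on $\{\rho=st_*\}$. By hypothesis, arbitrarily small such $\epsilon$ exist. Define
\[
F(p,v)=\frac s\beta\log\big(s(u(p+v)-\epsilon)\big)+\Phi(p,v),
\]
with $F=-\infty$ if $s=1$ and $u(p+v)\le\epsilon$. For both signs the first term is a nondecreasing function of $u(p+v)$, and $F$ is upper semicontinuous.

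\begin{lemma}\label{L:interior}
If $\epsilon$ is small enough, then there is $t_2>0$ with the following property. For each $p\in b\Omega$, the function $F(p,\cdot)$ has a finite maximum on $K_p\cap\{|v|\le t_1\}$, and every maximum point satisfies
\begin{equation}\label{E:strict}
t_2<|v|<t_1,\qquad|\arg(s\zeta)|<\theta,\qquad|v|<2|\zeta| .
\end{equation}
\end{lemma}

\begin{proof}
All estimates below are uniform in $p\in b\Omega$. We write $\nu=\nu(p)$ and suppress $p$ in $F$ and $\Phi$.

\emph{The length.} By \eqref{E:Phi} and the choice of $\epsilon$,
\[
F(st_*\nu)\ge\frac s\beta\log\epsilon-s\log t_*-\cO(1)
=\Big|\frac\alpha\beta-1\Big|\log\frac1{t_*}-\cO(1),
\]
which tends to $+\infty$ as $\epsilon\to0$. For each fixed $t>0$, on the other hand, $F$ is bounded above on $K_p\cap\{t\le|v|\le t_1\}$ independently of $\epsilon$. If $s=1$, this holds because $u$ is bounded above on $\{|\rho|\le t_1\}$. If $s=-1$, it holds because by \eqref{E:inside} the points $p+v$ stay in a compact subset of $V\cap\Omega$, on which the maximum of $u$ is negative. Finally, for fixed $\epsilon$ we have $F\to-\infty$ as $v\to0$. Indeed, if $s=1$, then $u(p+v)\le\epsilon$ for small $v$, and if $s=-1$, then $F\le-\beta^{-1}\log\epsilon+\log|v|+\cO(1)$.

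So the maximum is attained, and the maximum points satisfy $|v|>t_2$ for some $t_2=t_2(\epsilon)>0$. Moreover, they tend to $0$ uniformly as $\epsilon\to0$.

Let $v_0$ be a maximum point, $\zeta_0=\langle v_0,\nu\rangle$ and $u_0=u(p+v_0)$. It suffices to prove the last two inequalities in \eqref{E:strict} when $|v_0|$ lies below a threshold independent of $\epsilon$. For $v\in K_p$ with $|v|\le t_1$, maximality means that
\begin{equation}\label{E:max}
u(p+v)-\epsilon\le(u_0-\epsilon)\,e^{-s\beta(\Phi(v)-\Phi(v_0))}.
\end{equation}

\emph{The angle.} Suppose that $|\arg(s\zeta_0)|=\theta$. If $s=1$, then $\theta>\pi/2$, so $p+v_0\in\Omega$ by \eqref{E:linear}. This gives $F(v_0)=-\infty$, which is impossible.

Let $s=-1$ and $t=|v_0|$. On the segment $I$ from $-t\nu$ to $v_0$ we have $\re\zeta\le-2d_0t$. By \eqref{E:linear}, the function
\[
h(v)=\frac{\epsilon-u(p+v)}{\epsilon-u_0}
\]
is defined on the $d_0t$-neighborhood of $I$. It is positive and superharmonic, and $h(v_0)=1$. On the ball $\mathbb B(-t\nu,d_0t)$ we have $|v|\le5t/4$, $|\zeta|\ge3t/4$ and $|\arg(-\zeta)|\le\pi/8<\pi/(4\gamma)$. So this ball lies in $K_p$, and $G(\zeta)\ge t/2$ on it. Since $G(\zeta_0)\le t(\cos\gamma\theta)^{1/\gamma}$, \eqref{E:Phi} shows that on the ball
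\[
\Phi(v)-\Phi(v_0)\ge-\frac1\gamma\log\cos\gamma\theta-\log2-3\kappa-\cO(t)
\ge-\frac1\gamma\log\cos\gamma\theta-4 .
\]
By \eqref{E:max}, $h\ge e^{-4\beta}(\cos\gamma\theta)^{-\beta/\gamma}$ there. Lemma \ref{L:Harnack} and \eqref{E:theta} now give $h(v_0)>1$, a contradiction.

\emph{The complex tangential part.} Suppose that $|v_0|=2|\zeta_0|$, and put $\tau=|\zeta_0|$. Then $v_0=\zeta_0\nu+\sqrt3\,\tau\xi$ for a unit vector $\xi$ with $\langle\xi,\nu\rangle=0$. We consider the vectors $v=\zeta\nu+\lambda\xi$. If $|\lambda|\le|\zeta|$, then $|v|^2/|\zeta|^2\le2$, whereas this quotient equals $4$ at $v_0$.

Let $s=-1$ and $\zeta=\zeta_0$. For $|\lambda|\le\tau$ we have $\Phi(v)-\Phi(v_0)\ge2\kappa-\cO(\tau)\ge\kappa$, so $h(v)\ge e^{\beta\kappa}$ by \eqref{E:max}, with $h$ as above. By \eqref{E:linear}, $p+v$ stays in $V\cap\Omega$ for $|\lambda|\le\tau^{3/4}$. On this disc $h$ is a positive superharmonic function of $\lambda$. The minimum principle on the annulus $\tau\le|\lambda|\le\tau^{3/4}$ gives
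\[
1=h(v_0)\ge e^{\beta\kappa}\Big(1-\frac{4\log\sqrt3}{\log(1/\tau)}\Big),
\]
which is false for small $\tau$.

Let $s=1$. The open set $D=\{z\in\mathbb B(p,t_1):u(z)<u_0\}$ is pseudoconvex. It contains $\Omega\cap\mathbb B(p,t_1)$, because $u_0>\epsilon$. Extend $G$ by $0$ to all of $\C$. Then $G$ is continuous, positively homogeneous and nonincreasing in $|\arg\zeta|$. Let $I$ be a shortest arc of the circle $|\zeta|=\tau$ from $\zeta_0$ to $-\tau$. On $I$ we have $G\le G(\zeta_0)$, and $G(\zeta_0)\ge\tau(\cos\gamma\theta)^{1/\gamma}$. So there is $d\in(0,\frac12)$, depending only on $\gamma,\theta,\kappa$, such that $G\le e^\kappa G(\zeta_0)$ on the $d\tau$-neighborhood $I'$ of $I$.

We claim that $p+\zeta\nu+\lambda\xi\in D$ for $\zeta\in I'$ and $|\lambda|\le\tau/2$. If $|\arg\zeta|>\theta$, the point lies in $\Omega$ by \eqref{E:linear}. Otherwise $v\in K_p$ and $\Phi(v)-\Phi(v_0)\ge-\kappa+2\kappa-\cO(\tau)>0$, so the claim follows from \eqref{E:max}.

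For $\zeta\in I'$, let $R(\zeta)$ be the largest $R$ such that $p+\zeta\nu+\lambda\xi\in D$ for all $|\lambda|<R$. On a pseudoconvex open set, minus the logarithm of the boundary distance in a fixed complex direction is plurisubharmonic \cite[Theorem I.7.2]{Dem}. Hence $\log(2R/\tau)$ is superharmonic on $I'$, and it is nonnegative by the claim. On the disc $|\zeta+\tau|<d\tau$ we have $R\ge\tau^{3/4}$ by \eqref{E:linear}. Since $p+v_0\notin D$, we have $R(\zeta_0)\le\sqrt3\,\tau$. Lemma \ref{L:Harnack} yields
\[
\log(2\sqrt3)\ge\tfrac14c_0(d,2)\log(1/\tau),
\]
which again is false for small $\tau$.
\end{proof}

\subsection{The envelope}
Fix $\epsilon$ and $t_2$ as in Lemma \ref{L:interior}. For $q$ in a thin compact neighborhood of $b\Omega$, call $(q,v)$ \emph{admissible} if $v\in K_q$ and $t_2\le|v|\le t_1$. The admissible pairs form a compact set, on which $F$ is defined by \eqref{E:inside} and the choice of $t_1$. Put
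\[
w(q)=\max\{F(q,v):(q,v)\text{ admissible}\},
\]
and call an admissible pair \emph{extremal} if $F(q,v)=w(q)$.

Suppose that extremal pairs $(q_j,v_j)$ converge to $(p,v)$ with $p\in b\Omega$. Then $(p,v)$ is extremal. To see this, take an extremal pair $(p,v^*)$. By \eqref{E:strict}, $(q_j,p+v^*-q_j)$ is admissible for large $j$. The argument of $u$ is the same for all these pairs, and so
\[
F(p,v)\ge\limsup F(q_j,v_j)\ge\lim F(q_j,p+v^*-q_j)=w(p).
\]
By compactness and \eqref{E:strict}, there are therefore a neighborhood $W$ of $b\Omega$ and a number $d_1>0$ with the following property: $w$ is finite on $W$, and if $(q,v)$ is extremal and $q\in W$, then all pairs within distance $2d_1$ of $(q,v)$ are admissible.

For such $(q,v)$ and $|q'-q|<d_1$ we obtain
\[
w(q')\ge w(q)+\Phi(q',q+v-q')-\Phi(q,v).
\]
The second derivatives of $\Phi$ are bounded on the admissible set. So, for some $\Lambda>0$, the function $w+\Lambda|z|^2$ has a supporting affine function at each point of any small ball in $W$. That is, it is locally convex. By Alexandrov's theorem, $w$ has a second order Taylor expansion almost everywhere. Moreover, its distributional Hessian is the sum of this pointwise Hessian and a positive semidefinite measure; see \cite[\S\S6.3--6.4]{EG}.

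The derivatives of $\Phi$ up to order two are uniformly continuous on the admissible set. Hence we can choose $t_3\in(0,d_1)$, with $\{|\rho|\le2t_3\}\subset W$, such that the following holds. If $(p,L)\in\cN$, $|q-p|<t_3$ and $(q,v)$ is extremal, then $(p,v)$ is admissible, and for every $b$ the vector $Z$ of Lemma \ref{L:Phi} satisfies \eqref{E:PhiEst} also at $(q,v)$, with $2M$ in place of $M$. Here we use that $|Z|\le2(1+|b|)$. The numbers $\omega$ and $\Gamma$ are still evaluated at $(p,L)$.

Let $p,L,q,v$ be as just described, and assume that $w$ has a second order expansion at $q$. Put $\Theta(q',v')=w(q')-\Phi(q',v')$. The definition of $w$ says that
\[
u(q'+v')-\epsilon\le s\,e^{s\beta\Theta(q',v')}
\]
near $(q,v)$, with equality at $(q,v)$. The left hand side is plurisubharmonic in $(q',v')$. By the mean value inequality on small discs, the complex Hessian of the right hand side is positive semidefinite at $(q,v)$. Thus, for every $Z=(L,Y)$,
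\begin{equation}\label{E:touch}
H_w(L,L)(q)-H_\Phi(Z,Z)+s\beta\,|Lw(q)-Z\Phi|^2\ge0 .
\end{equation}
Set $X=Lw(q)+s\omega$, and take the vector $Z$ which belongs to $b=-\beta X/|\beta-\gamma|$. By \eqref{E:PhiEst}, $Lw(q)-Z\Phi$ differs from $X+sb$ by at most $2M\kappa(1+|b|)$. So \eqref{E:touch}, \eqref{E:PhiEst} and \eqref{E:square} give
\begin{align*}
0&\le H_w(L,L)(q)+s\Gamma+s\big(\beta|X+sb|^2-\gamma|b|^2\big)+M'\kappa(1+|X|^2)\\
&=H_w(L,L)(q)+s\Gamma-c_2|X|^2+M'\kappa(1+|X|^2),
\end{align*}
where $M'$ depends only on $M,\beta,\gamma$.

We can now specify $\kappa$. Let $c_1=(c+c_2)/2$ and $R_0=\max_{\overline\Omega}|z|$. Define $\mu$, and choose $\kappa\in(0,1)$, so that
\begin{equation}\label{E:kappa}
\mu=\frac{c_1-c}{2cc_1R_0^2},\qquad M'\kappa\le\min\{c_2-c_1,\ \mu/4\}.
\end{equation}
Then, for every $(p,L)\in\cN$ and almost every $q\in\mathbb B(p,t_3)$,
\begin{equation}\label{E:ae}
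H_w(L,L)(q)+s\Gamma(p,L)\ge c_1|Lw(q)+s\omega(p,L)|^2-\frac\mu4 .
\end{equation}

\subsection{Smoothing}
Let $\chi\ge0$ be a smooth function with integral $1$ and support in $\mathbb B(0,t_3)$. Then $w_1=w*\chi$ is smooth near $b\Omega$. Integrate \eqref{E:ae} against $\chi(p-q)$. The singular part of the Hessian of $w$ is nonnegative, and the right hand side of \eqref{E:ae} is convex in $Lw(q)$. By Jensen's inequality,
\[
Q_{c_1}(w_1)\ge-\frac\mu4\qquad\text{on }\cN .
\]
As in \cite{DF1}, we gain strict positivity from a multiple of $|z|^2$. Let $w_2=w_1+\mu|z|^2$. The inequality $c|X+X'|^2\le c_1|X|^2+\frac{cc_1}{c_1-c}|X'|^2$ shows that
\[
Q_c(w_2)\ge Q_{c_1}(w_1)+\mu-\frac{cc_1}{c_1-c}\mu^2R_0^2\ge\frac\mu4\qquad\text{on }\cN .
\]
The function $r=\rho e^{sw_2}$ is a $C^k$ defining function near $b\Omega$. By Lemma \ref{L:sufficient}, $g=s|r|^\eta$ is strictly plurisubharmonic on $\{0<s\rho<2t\}$ for some $t>0$. This proves part (ii).

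For part (i) we still have to extend $g$ to $\Omega$. If $\mu'>0$ is small, then $\psi=\mu'(|z|^2-2R_0^2)$ is larger than $g$ near $\{\rho=-t\}$, and it is smaller than $g$ near $b\Omega$. Let $\tilde g$ be a sufficiently fine regularized maximum of $g$ and $\psi$ on $\{-t<\rho<0\}$, and let $\tilde g=\psi$ on the rest of $\Omega$. Then $\tilde g$ is negative, strictly plurisubharmonic, of class $C^k$, and equal to $g$ near $b\Omega$. So $-(-\tilde g)^{1/\eta}$ agrees with $r$ near $b\Omega$ and provides the required defining function. \qed

\section{Proof of Corollary \ref{C:indices}}\label{S:corollary}

We begin with (i). The definitions show that $DF_s(\Omega)$ is at most $DF_w(\Omega)$ and at most $\alpha(\Omega)$. Conversely, suppose that $\alpha>0$ is one of the exponents in the definition of $DF_w(\Omega)$ or of $\alpha(\Omega)$. Then there is a plurisubharmonic $u$ with $-C_0\delta^\alpha\le u<0$. Hopf's lemma forces $\alpha\le1$, and Theorem \ref{T:main} gives $\alpha\le DF_s(\Omega)$.

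For (ii), write $g=g_\Omega(\cdot,z_0)$. This is the largest negative plurisubharmonic function on $\Omega$ which is at most $\log|z-z_0|+\cO(1)$ near $z_0$. Suppose that $\alpha>0$ and that $|g|\le C_0\delta^\alpha$ on a sequence of level sets $\{\delta=t\}$ with $t\to0$. Again $\alpha\le1$ by Hopf's lemma, and $\alpha\le DF_s(\Omega)$ by Theorem \ref{T:main}. Thus neither the upper limit of the quotient in (ii) nor any H\"older exponent of $g$ exceeds $DF_s(\Omega)$.

The opposite inequalities follow from standard comparisons. Let $0<\eta<DF_s(\Omega)$, and let $u=-(-r)^\eta$ be plurisubharmonic for a defining function $r$. Put $\psi=\log(|z-z_0|/\operatorname{diam}\Omega)$, and choose $K>0$ with $Ku<\psi$ on $b\mathbb B$. The function which equals $\psi$ on $\mathbb B$ and $\max\{\psi,Ku\}$ on $\Omega\setminus\mathbb B$ competes in the definition of $g$. Hence
\begin{equation}\label{E:green}
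g\ge-C_1\delta^\eta\qquad\text{on }\Omega\setminus\mathbb B,
\end{equation}
and the lower limit of the quotient in (ii) is at least $\eta$.

For the H\"older estimate we use a variant of Walsh's translation argument \cite{Wal} which keeps the pole fixed. Let $z',z''\in\Omega\setminus\mathbb B$ with $t=|z'-z''|$ small. The affine map
\[
T(z)=z+\frac{\langle z-z_0,z'-z_0\rangle}{|z'-z_0|^2}(z''-z')
\]
fixes $z_0$, sends $z'$ to $z''$, and satisfies $|T(z)-z|\le C_2t$ on $\Omega$. In particular, it maps $\Omega\cap\{\delta>C_2t\}$ into $\Omega$. On this set consider
\[
\max\{g,\ g\circ T-C_1(2C_2t)^\eta\}.
\]
By \eqref{E:green}, this function equals $g$ where $\delta<2C_2t$. It therefore extends by $g$ to a negative plurisubharmonic function on $\Omega$ with a logarithmic pole at $z_0$, and so it is at most $g$. Evaluation at $z'$ gives $g(z'')-g(z')\le C_1(2C_2t)^\eta$. By symmetry and \eqref{E:green}, $g$ is H\"older continuous with exponent $\eta$ on $\overline\Omega\setminus\mathbb B$. This proves (ii).

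Finally, part (ii) of Theorem \ref{T:main} shows that the Steinness index is at most the infimum in (iii). Conversely, if $r^\eta$ is strictly plurisubharmonic on $V'\setminus\overline\Omega$, then $u=r^\eta$ satisfies the hypothesis of that part with $\alpha=\eta$, on a smaller neighborhood. This proves (iii). \qed

\end{document}
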